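\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Lip}{\mathrm{Lip}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{hyp}{Hypothesis}

\begin{document}

\title{On generic invariants in the Gromov space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\'Alvarez L\'opez and Candel proved that quasi-isometry and finite
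Gromov-Hausdorff distance of pointed proper metric spaces, and finite uniform
distance of continuous functions, are generically ergodic with respect to
actions of $S_\infty$. This paper characterizes the analytic equivalence
relations that can replace those actions, and does the same for bi-Lipschitz
equivalence. For the three original relations it also proves a dichotomy: either
the relation is Borel reducible to a given analytic relation, or every invariant
with values in the latter is generically insensitive to slowly growing
distortion.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

The Gromov space $\MM_*$ is the Polish space of isometry classes $[M,x]$ of
pointed proper metric spaces. Three equivalence relations over it are considered
here: finite Gromov-Hausdorff distance, $E_{GH}$; quasi-isometry, $E_{QI}$; and
pointed bi-Lipschitz equivalence, $E_{\Lip}$. A simpler model for them is the
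relation $E_\infty$ of having bounded difference, over $C(\R)$ with the
compact-open topology.

Let $E$ and $F$ be equivalence relations over Polish spaces $X$ and $Y$. An
\emph{$F$-invariant} of $E$ is a Baire measurable map $\theta:X\to Y$ such that
$xEy$ implies $\theta(x)F\theta(y)$. If every $F$-invariant sends a residual set
into one class, then $E$ is \emph{generically $F$-ergodic}. Borel reducibility
is denoted by $\le_B$, and the orbit relation of a Polish $G$-space $Y$ by
$E_G^Y$. A Polish action is \emph{turbulent} if its orbits are dense and meager
and its local orbits are somewhere dense.

Hjorth proved that turbulent actions are generically $E_{S_\infty}^Y$-ergodic
for every Polish $S_\infty$-space $Y$ \cite[Theorem~3.18]{H00}. \'Alvarez
L\'opez and Candel extended turbulence to metric relations, proved that
$E_\infty$, $E_{GH}$ and $E_{QI}$ are turbulent, and obtained the same
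conclusion for them \cite[Theorem~1.1]{AC}. They also showed that $E_{GH}$ and
$E_{QI}$ are not reducible to Polish actions \cite{AC2}.

Their theorem raises two questions. The first is which relations $F$ can take
the place of $E_{S_\infty}^Y$. For turbulent Polish actions, larger classes of
such $F$ were found by Kanovei and Reeken \cite{KR} and by Larson and Zapletal
\cite[Chapter~3]{LZ}. The second is what can be said about invariants when
generic ergodicity fails. The closest earlier results are the generic
dichotomies of Kanovei, Sabok and Zapletal for equality of countable sets of
reals \cite[Theorem~6.24]{KSZ} and of Shani for $E_0^{\N}$ \cite{S}. In both,
either the relation reduces to $F$, or every Borel $F$-invariant loses a
specified kind of information on a residual set.

In the present case, what is lost is the difference between bounded and slowly
growing distortion. It is measured by truncated distances $\Delta_R$, for
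$R\in\N$. On $C(\R)$, let $\Delta_R(f,f')=\sup_{|t|\le R}|f(t)-f'(t)|$. On
$\MM_*$, let $g(t)=t$ in the case of $E_{GH}$, and $g(t)=\log_2(1+t)$ in the
case of $E_{QI}$. The \emph{$g$-distortion} of a relation
$\CC\subseteq M\times N$ is
\[
 \sup\bigl\{\,|g(d_M(p,p'))-g(d_N(q,q'))| \bigm| (p,q),(p',q')\in\CC\,\bigr\};
\]
for $g(t)=t$ it is called \emph{additive}. Let $\Delta_R([M,x],[N,y])$ be the
infimum of the $g$-distortions of the relations that contain $(x,y)$ and whose
projections contain the closed $R$-balls about $x$ and $y$. In each case, two
points are equivalent just when $\Delta_R$ stays bounded on them. (Equivalences
whose error grows with the radius were studied in geometry by Cornulier
\cite{C}.)

The paper is arranged as follows. Section~\ref{s:coded} lists hypotheses saying
that a metric relation is coded, up to bounded error, by a product of countable
sets. Section~\ref{s:grids} compares such relations with turbulent actions by
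means of products of finite paths; related test relations for turbulence appear
in work of Farah \cite{F} and Greb\'{\i}k \cite{G}. Section~\ref{s:game} studies
a game of Banach-Mazur type in which the permitted error grows with the round,
and Section~\ref{s:slow} derives the dichotomy from it. The hypotheses are
verified in Sections~\ref{s:sup}--\ref{s:QI}, and Section~\ref{s:Lip} deals with
$E_{\Lip}$. Together these sections prove the following.

\begin{theorem}\label{t:main}
Let $E$ be $E_\infty$, $E_{GH}$ or $E_{QI}$, and let $F$ be an analytic
equivalence relation over a Polish space.
\begin{enumerate}[\textup{(}i\textup{)}]
\item $E$ is generically $F$-ergodic if and only if the orbit relation of every
turbulent Polish action is generically $F$-ergodic. The same holds for
$E_{\Lip}$.
\item Exactly one of the following holds:
\begin{enumerate}[\textup{(}a\textup{)}]
\item $E\le_BF$.
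\item For every $F$-invariant $\theta$ of $E$, there is a residual set $C$ with
this property: for every $\sigma$-compact $Q\subseteq C$, there is a function
$h:\N\to\N$ tending to infinity such that, for all $x,y\in Q$,
\[
 \Delta_R(x,y)\le h(R)\ \text{for all large $R$}
 \quad\Longrightarrow\quad \theta(x)\,F\,\theta(y).
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{cor}\label{c:main}
Let $Y$ be a Polish $G$-space. Each of $E_\infty$, $E_{GH}$, $E_{QI}$ and
$E_{\Lip}$ is generically $E_G^Y$-ergodic if and only if no turbulent Polish
$G$-space has a continuous $G$-embedding into $Y$. When $E_G^Y$ is Borel, this
happens if and only if $E_G^Y$ is classifiable by countable structures. For the
first three relations, alternative~\textup{(}b\textup{)} always holds with
$F=E_G^Y$.
\end{cor}

By Hjorth's theorem, part~(i) contains the ergodicity statement of \cite{AC},
and it extends that statement to the largest possible class of analytic
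relations. Part~(ii) applies to the remaining ones as well. The function $h$
cannot in general be chosen for all of $C$ at once (Remark~\ref{r:uniform}).
Part~(ii) is not proved here for $E_{\Lip}$.

\section{Coded metric relations}\label{s:coded}

Write $[k]=\{0,\dots,k\}$. For $\kk=(k_n)\in\N^\N$, let $K_\kk=\prod_n[k_n]$
and $\|a-b\|=\sup_n|a_n-b_n|$. Let $L_\kk$ be the equivalence relation
$\|a-b\|<\infty$ over $K_\kk$; it is generated by the pairs with $\|a-b\|\le1$.
When $k_n=n$, write simply $K$ and $L$. Rosendal \cite{R} proved that every
$K_\sigma$ equivalence relation is Borel reducible to $L$.

Let $X$ be a Polish space, and let $\Delta_R:X^2\to[0,\infty)$ be symmetric
functions, non-decreasing in $R\in\N$. Suppose that $\Delta=\sup_R\Delta_R$ is a
pseudo-metric with possible infinite values, and let $E=\{\Delta<\infty\}$.

\begin{hyp}\label{h:trunc}
\begin{enumerate}[(i)]
\item If $x_i\to x$, $y_i\to y$ and $R_i\to\infty$, then
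$\Delta(x,y)\le\liminf_i\Delta_{R_i}(x_i,y_i)$.
\item If $\Delta(x,y)<r$, then each $\Delta_R$ is $<r$ on a neighborhood of
$(x,y)$.
\end{enumerate}
\end{hyp}

In particular, $\Delta$ is lower semicontinuous.

\begin{lemma}\label{l:upper}
$E\le_BL$.
\end{lemma}

\begin{proof}
For analytic $A\subseteq X$, the set
$A^{(i)}=\{\,x\mid\exists y\in A,\ \Delta(x,y)\le i\,\}$ is analytic. Consider
the countably many triples $(U,V,r)$, with $U,V$ basic open and $r\in\N$, such
that $\Delta>r$ on $U\times V$. Starting from $B_0=U$, the separation theorem
gives, by induction, Borel sets $B_1,\dots,B_r$ with
\[
 \bigcup_{i<j}B_i^{(j-i)}\subseteq B_j\subseteq X\setminus V^{(r-j)}.
\]
Let $f(x)$ be the least $j$ with $x\in B_j$, or $r+1$ if there is none. Then
$|f(x)-f(y)|\le\Delta(x,y)+1$, $f=0$ on $U$, and $f=r+1$ on $V$. Place these
functions at distinct, large enough coordinates of $K$, and zeros elsewhere. The
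resulting map is a reduction by lower semicontinuity.
\end{proof}

Now let $Z=\prod_n\Sigma_n$ be a product of non-empty countable discrete sets. A
\emph{segment} over $[m,n)$ is an element of $\prod_{m\le i<n}\Sigma_i$, and a
\emph{word} is a segment with $m=0$. Concatenation is written as juxtaposition,
$|u|$ is the length of a word $u$, and $Z_u$ is the cylinder of its extensions.

Suppose that the segments over each interval carry a reflexive and symmetric
\emph{adjacency} relation, and that concatenations of adjacent pairs are
adjacent. Let $\delta$ be the graph distance, which may be infinite.
Concatenations of pairs with $\delta\le k$ then have $\delta\le k$. Call
$a,b\in Z$ \emph{adjacent} if they are adjacent on every member of some
partition of $\N$ into finite intervals.

\begin{hyp}\label{h:code}
There are a continuous map $\pi:Z\to X$ with dense image, a constant $c\in\N$,
and non-empty open sets $O_u\subseteq X$ indexed by the words, with
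$O_\emptyset=X$, such that:
\begin{enumerate}[(i)]
\item $\Delta(\pi a,\pi b)\le c$ if $a$ and $b$ are adjacent, and
$\pi a\,E\,\pi b$ if they differ in finitely many coordinates;
\item if $x\in O_{a|n}$ for infinitely many $n$, then $\Delta(x,\pi a)\le c$;
\item for every non-empty open $V\subseteq O_u$, there is $u'\supseteq u$ such
that $V$ meets $O_{u''}$ for all $u''\supseteq u'$;
\item for every $m$, there is a segment $t$ starting at $m$ such that any two
extensions of $t$ have further extensions, of equal length, at finite
$\delta$-distance; and
\item for all $m$ and $k$, there are a path $w_0,\dots,w_k$ of adjacent segments
starting at $m$, and a continuous $f:X\to\R$ with $|f(x)-f(y)|\le\Delta(x,y)$,
such that $f(\pi a)=j$ whenever $a$ contains $w_j$.
\end{enumerate}
\end{hyp}

A set $\DD$ of words is \emph{dense above} $u$ if every extension of $u$ has an
extension in $\DD$. In that case, (iii) gives that
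\begin{equation}\label{e:dense}
 O_u\setminus\textstyle\bigcup_{u'\in\DD}O_{u'}\ \text{is nowhere dense}.
\end{equation}
The map $\pi$ need not preserve category, but it does so up to equivalence.

\begin{lemma}\label{l:chi}
\begin{enumerate}[\textup{(}i\textup{)}]
\item If $Z_1\subseteq Z$ is residual, then so is the $E$-saturation of
$\pi(Z_1)$.
\item If $C\subseteq X$ is residual, there are a dense $G_\delta$ set
$Z_0\subseteq Z$ and a continuous $\chi:Z_0\to C$ with
$\Delta(\chi a,\pi a)\le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z_1\supseteq\bigcap_nD_n$, with $D_n$ dense and open. By \eqref{e:dense},
residually many $x$ have this property: for all $n$ and $u$, if $x\in O_u$, then
$x\in O_{u'}$ for some $u'\supsetneq u$ with $Z_{u'}\subseteq D_n$. Iterating
from the empty word gives $a\in Z_1$ with $x\,E\,\pi a$, which proves~(i).

For (ii), write $C\supseteq\bigcap_nD_n$ in the same way, and fix a complete
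compatible metric on $X$. Call $(u,V)$ \emph{good} if the open set $V$ meets
$O_{u''}$ for all $u''\supseteq u$; thus $(\emptyset,X)$ is good. Let $(u,V)$ be
a good pair of generation $n$, and let $u_1\supsetneq u$. Choose a non-empty open
$V'$ of diameter $<2^{-n}$ whose closure lies in $V\cap O_{u_1}\cap D_n$, and
then $u'\supseteq u_1$ with $(u',V')$ good. As successors of $(u,V)$, take a
maximal family of such pairs with pairwise incomparable words; their cylinders
have dense union in $Z_u$. Let $Z_0$ consist of the points that extend a word of
every generation, and let $\chi(a)$ be the point common to the corresponding
open sets. Hypothesis~\ref{h:code}-(ii) gives the estimate.
\end{proof}

\section{Grids and generic ergodicity}\label{s:grids}

From now on, $F$ is an analytic equivalence relation over a Polish space.

\begin{defn}
An equivalence relation $E$ over a Polish space $X$ \emph{has grids} if, for all
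residual $C\subseteq X$, meager $N\subseteq X^2$ and non-empty open
$O,O'\subseteq X$, there are $\kk$ and a continuous $E$-invariant
$\phi:K_\kk\to C$ of $L_\kk$ such that the image of $\phi$ meets $O$ and $O'$,
and $(\phi\times\phi)^{-1}(N)$ is meager.
\end{defn}

When constructing grids, we write $C\supseteq\bigcap_nD_n$ and
$N\subseteq\bigcup_nN_n$, where the $D_n$ are dense, open and decreasing, and the
$N_n$ are closed, nowhere dense and increasing.

\begin{lemma}\label{l:grids}
If $E$ has grids and every $L_\kk$ is generically $F$-ergodic, then $E$ is
generically $F$-ergodic.
\end{lemma}

\begin{proof}
Let $\theta$ be an $F$-invariant, continuous on a residual set $C$. The set
$F^\theta=(\theta\times\theta)^{-1}(F)$ has the Baire property. If it is
residual, it has a residual class by the Kuratowski-Ulam theorem. Otherwise
$N=F^\theta\cap(O\times O')$ is meager for some non-empty open $O$ and $O'$.
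Take $\phi$ as in the definition. Then $\theta\phi$ sends a residual set $A$
into one class. So $(\phi\times\phi)^{-1}(N)$ contains the non-meager set
$A^2\cap(\phi^{-1}O\times\phi^{-1}O')$, a contradiction.
\end{proof}

\begin{lemma}\label{l:turb}
The orbit relation of a turbulent Polish action $G\curvearrowright X$ has grids.
\end{lemma}

\begin{proof}
Fix complete compatible metrics on $G$ and $X$. We choose non-empty open sets
$V_n$ and elements $\gamma_{n,j}\in G$, for $j\in[k_n]$, and write
$\gamma_s=\gamma_{0,s_0}\cdots\gamma_{n-1,s_{n-1}}$ for $s\in\prod_{i<n}[k_i]$.
As orbits are dense, we may start with $k_0=1$, $\gamma_{0,0}V_1\subseteq O$ and
$\gamma_{0,1}V_1\subseteq O'$.

At stage $n\ge1$, take a symmetric open identity neighborhood $W$ such that
$\gamma_tW\gamma_s^{-1}$ has diameter $<2^{-n}$ for all $s,t$ of length $n$.
Some local orbit of $W$ in $V_n$ is somewhere dense. It therefore contains
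points $y,y'$ with $(\gamma_sy,\gamma_ty')\notin N_n$ for all $s,t$. So there are
$\gamma_{n,0}=1,\dots,\gamma_{n,k_n}$ with
\[
 \gamma_{n,j}y\in V_n,\qquad \gamma_{n,j+1}\gamma_{n,j}^{-1}\in W,\qquad
 \gamma_{n,k_n}y=y'.
\]
Choose a small open set $V_{n+1}$ near $y$ so that
$\gamma_{n,j}\overline{V_{n+1}}\subseteq V_n$, every $\gamma_{sj}V_{n+1}$ lies
in $D_n$ and has diameter $<2^{-n}$, and every
$\gamma_{s0}V_{n+1}\times\gamma_{tk_n}V_{n+1}$ misses $N_n$.

Let $\phi(a)$ be the point of $\bigcap_n\gamma_{a|n}V_n$. Then $\phi$ is
continuous, and each $(\phi\times\phi)^{-1}(N_n)$ is nowhere dense. If
$\|a-b\|\le1$, the sequence $\gamma_{b|n}\gamma_{a|n}^{-1}$ is Cauchy, and its
limit takes $\phi(a)$ to $\phi(b)$.
\end{proof}

\begin{prop}\label{p:erg}
Under Hypothesis~\ref{h:code}, the following are equivalent:
\begin{enumerate}[\textup{(}i\textup{)}]
\item $E$ is generically $F$-ergodic;
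\item every $L_\kk$ is generically $F$-ergodic;
\item every turbulent Polish action is generically $F$-ergodic.
\end{enumerate}
\end{prop}

\begin{proof}
Lemmas~\ref{l:grids} and~\ref{l:turb} show that (ii) implies (iii).

Next, $(\pi\times\pi)^{-1}(E)$ has grids. Start with $k_0=1$ and two words of
equal length whose cylinders lie in the given open sets. Suppose that words $u_s$
of a common length are chosen for $s\in\prod_{i<n}[k_i]$. Append one segment, of
positive length, to all of them so that their cylinders lie in $D_n$. Take $t$ as
in Hypothesis~\ref{h:code}-(iv), and extend it to segments $w,w'$ such that
every $Z_{u_sw}\times Z_{u_{s'}w'}$ misses $N_n$. After a further extension,
there is a path $w=w_0,\dots,w_{k_n}=w'$. Put $u_{sj}=u_sw_j$. The map
$a\mapsto\bigcup_nu_{a|n}$ is as required, by Hypothesis~\ref{h:code}-(i).

Assume (ii), and let $\theta$ be an $F$-invariant of $E$, continuous on a
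residual set $C$. Take $\chi:Z_0\to C$ from Lemma~\ref{l:chi}. The map equal to
$\theta\chi$ on $Z_0$ and to $\theta\pi$ elsewhere is an $F$-invariant of
$(\pi\times\pi)^{-1}(E)$. By Lemma~\ref{l:grids}, it sends a residual set into
one class. So does $\theta$, by Lemma~\ref{l:chi}-(i). This proves~(i).

For the converses, observe that $L_\kk$ is generically $F$-ergodic if some
generically $F$-ergodic relation has a Borel $L_\kk$-invariant $\sigma$ under
which meager sets have meager preimages. Indeed, an $F$-invariant $\theta$ of
$L_\kk$ yields the $F$-invariant $\theta\sigma$. Hence the $\theta$-preimage of
some class is non-meager, and it is residual by the topological zero-one law for
tail sets.

For the turbulent action of $c_0$ on $\R^\N$, let $\sigma(x)_n$ be the least
point of $[k_n]$ nearest to $x_n$. Thus (iii) implies (ii).

For $E$, apply Hypothesis~\ref{h:code}-(v) over consecutive intervals $I_n$ to
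get paths $w^n_0,\dots,w^n_{k_n}$ and functions $f_n$. Let $\sigma(x)_n$ be the
least point of $[k_n]$ nearest to $f_n(x)$. Let $D\subseteq K_\kk$ be dense and
open, and let $O\subseteq X$ be non-empty and open. Choose $u$ with
$\pi(Z_u)\subseteq O$, and $n_0$ with $I_{n_0}$ beyond $u$. There are
$j_{n_0},\dots,j_{n_1}$ such that every point of $K_\kk$ with these entries lies
in $D$. If $a\in Z_u$ contains the segments $w^n_{j_n}$, then $\sigma$ maps a
neighborhood of $\pi a$ into $D$. So $\sigma^{-1}(D)$ has dense interior, and
(i) implies (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main} from Theorem~\ref{t:main}]
Let $E$ be one of the four relations. A continuous $G$-embedding of a turbulent
$G$-space into $Y$ is an $E_G^Y$-invariant under which every orbit has meager
preimage. If one exists, $E$ is not generically $E_G^Y$-ergodic, by
Theorem~\ref{t:main}-(i).

Conversely, let $\theta$ be an $E_G^Y$-invariant of $E$ that sends no residual
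set into one orbit. The stabilizer map $y\mapsto G_y$, with values in the Effros
space of $G$, is measurable for the $\sigma$-algebra generated by the analytic
sets. So $\theta$ and $x\mapsto G_{\theta(x)}$ are Borel on a dense $G_\delta$
set $C$. On the analytic set $A=G\cdot\theta(C)$, the stabilizer map has
analytic graph, and therefore agrees with a Borel map $\Phi$ defined on $Y$. The
set $\{\,y\mid\Phi(y)=G_y\,\}$ is coanalytic and contains $A$. By invariant
separation \cite[14.14]{K}, it contains an invariant Borel set $Y_0\supseteq A$.

With a finer topology, $Y_0$ is a Polish $G$-space \cite[Theorem~5.1.5]{BK}. Its
orbit relation is Borel, because its stabilizer map is Borel
\cite[Theorem~7.1.2]{BK}. That relation is not classifiable by countable
structures. Otherwise, making $\theta$ constant off $\theta^{-1}(Y_0)$ and
composing with a reduction would contradict Theorem~\ref{t:main}-(i) and
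Hjorth's theorem.

Hjorth's dichotomy \cite{H02} states that a Polish $G$-space with Borel orbit
relation either is classifiable by countable structures or receives a continuous
$G$-embedding of a turbulent Polish $G$-space, but not both. Applied to $Y_0$,
it completes the proof of the first assertion. Applied to $Y$, it gives the
second.

For the last assertion, $L\le_BE$ by Lemma~\ref{l:copy} below. The $K_\sigma$
relation $E_1$ reduces to $L$, and it reduces to no Polish action \cite{KL}. So
alternative~(a) fails.
\end{proof}

\section{A game on pairs of words}\label{s:game}

Assume Hypotheses~\ref{h:trunc} and~\ref{h:code}. In the game $\Gamma$, player~II
opens with a pair of equal words. In round $k=1,2,\dots$, first~I and then~II
append a pair of segments of positive length at distance $\delta\le k$. The
outcome is a point of $Z^2$.

\begin{lemma}\label{l:II}
For every strategy of~\textup{II} in $\Gamma$, there is a continuous
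$\psi:K\to Z$ such that $\psi a$ and $\psi b$ are adjacent if $\|a-b\|\le1$, and
$(\psi a,\psi b)$ is an outcome of the strategy if $\|a-b\|=\infty$.
\end{lemma}

\begin{proof}
Let $\varrho_0=0$ and $\varrho_m(a,b)=\max_{i<m}\min\{m-i,|a_i-b_i|\}$. Then
$\varrho_m$ is a pseudo-metric that depends only on the first $m$ coordinates,
$\varrho_{m-1}\le\varrho_m\le\varrho_{m-1}+1$, and
$\sup_m\varrho_m(a,b)=\|a-b\|$.

We attach words of a common length to the sequences $s\in\prod_{i<m}[i]$,
starting with the opening word of~II for $m=0$. The words attached to $s$ and
$t$ will be concatenations of pairs at distance $\le\varrho_m(s,t)$.

At stage $m$, give each $s$ the word of $s|(m-1)$, followed by a common letter.
Then treat in turn each ordered pair $(s,t)$ with
$k:=\varrho_m(s,t)>\varrho_{m-1}(s,t)$. Rounds $1,\dots,k-1$ of a run have
already been played for restrictions of $(s,t)$. Everything appended to this
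pair since then is a legal move of~I in round $k$. Let $(w,w')$ be the answer of
II, and take a path $w=w_0,\dots,w_k=w'$. To the word of each $z$, append
$w_{\min\{k,\varrho_m(z,s)\}}$. This preserves the bound on distances and
completes round $k$ for $(s,t)$.

Let $\psi(a)$ be the union of the words attached to the $a|m$. If
$\|a-b\|=\infty$, every round is played for $(a,b)$.
\end{proof}

\begin{lemma}\label{l:copy}
For every residual $C\subseteq X$, there is a continuous reduction $\phi:K\to C$
of $L$ to $E$ with $\Delta(\phi a,\phi b)\le c\,(\|a-b\|+2)$.
\end{lemma}

\begin{proof}
Take $\chi:Z_0\to C$ from Lemma~\ref{l:chi}, and write $Z_0=\bigcap_kD_k$ with
$D_k$ dense and open. In round $k$, let~II append the pair $(w_0,w_k)$ of
Hypothesis~\ref{h:code}-(v), followed by a common segment that puts both
cylinders in $D_k$. Each outcome $(a,b)$ lies in $Z_0^2$ and has
$\Delta(\pi a,\pi b)=\infty$. Let $\psi$ be given by Lemma~\ref{l:II}. Every
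point of $K$ is at infinite distance from some other point, so
$\psi(K)\subseteq Z_0$. Put $\phi=\chi\psi$.
\end{proof}

The game $\Gamma^*$ differs from $\Gamma$ in two respects: II may open with any
two words of equal length, and I must always append two \emph{equal} segments.

\begin{prop}\label{p:game}
Suppose that $E\not\le_BF$, and let $\theta$ be an $F$-invariant of $E$. Then
\textup{I} has a strategy in $\Gamma^*$ all of whose outcomes lie in the
equivalence relation
\[
 F'=\{\,(a,b)\in Z^2\mid\theta(\pi a)\,F\,\theta(\pi b)\,\}.
\]
\end{prop}

\begin{proof}
Take $\chi:Z_0\to C$, where $\theta$ is continuous on the residual set $C$. On
$Z_0$, the relation $F'$ is the pullback of $F$ by the continuous map
$\theta\chi$. So $B=F'\cup(Z^2\setminus Z_0^2)$ is analytic, and is the
projection of a $G_\delta$ set $H\subseteq Z^2\times\{0,1\}^\N$.

We first use the standard unfolding argument \cite[\S21]{K}. Modify $\Gamma$ by
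letting~I also play one bit in each round, and winning if the outcome together
with the bits lies in $H$. This game is Borel, hence determined.

Suppose that II has a winning strategy. In $\Gamma$, II can then simulate one
run for each sequence of bits. In round $k$, the $2^k$ strings of length $k$ are
treated in turn. For each of them, everything appended since the last answer in
its run is regarded as the move of~I, and the answer of the strategy is
appended. All pairs involved have $\delta\le k$, so this is legal. The outcome
lies outside $B$. With $\psi$ from Lemma~\ref{l:II}, we get
$\psi(K)\subseteq Z_0$, and $\theta\chi\psi$ is a continuous reduction of $L$ to
$F$. This contradicts the assumption, by Lemma~\ref{l:upper}.

So I can force the outcome of $\Gamma$ into $B$. After each move, I can also
append a common segment that meets the next dense open set defining $Z_0$, and
count it as part of the next move of~II. Hence I has a strategy $\tau_0$ in
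$\Gamma$ with all outcomes in $F'$.

To play $\Gamma^*$, I maintains two runs of $\tau_0$ with the same first
component. If II opens with $(u,v)$, both runs begin with $(u,u)$. Round $k$
goes as follows.
\begin{itemize}
\item Let $(s,w)$ be the move of $\tau_0$ in the first run. Choose $w^*$ adjacent
to $w$ with $\delta(s,w^*)\le k-1$. In the second run, append $(s,w^*)$ as the
last part of the preceding move of~II. For $k=1$ this is part of the opening,
since $w^*=s$.
\item Let $(s',w')$ be the move of $\tau_0$ in the second run. Append it to the
first run, as the first part of the move of~II.
\item In $\Gamma^*$, I appends $ww'$ to both words. If II answers $(p,q)$, append
$(p,p)$ to the first run and $(p,q)$ to the second, as parts of moves of~II.
\end{itemize}
If $(a,b)$ is the real outcome, the two runs have outcomes $(z,a)$ and
$(z,b^*)$, where $b^*$ is adjacent to a finite modification of $b$. Thus
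$a\,F'z\,F'b^*F'b$ by Hypothesis~\ref{h:code}-(i).
\end{proof}

\section{Slowly growing distortion}\label{s:slow}

To pass from $Z$ back to $X$, a code for one point has to be followed closely by
a code for any nearby point.

\begin{hyp}\label{h:lift}
There are a function $\omega:\N\to\N$ with $\omega(k)>k$, and sets
$\RR_1\supseteq\RR_2\supseteq\cdots$ of pairs of words $(u,\hat u)$ with
$u\subseteq\hat u$, each containing $(\emptyset,\emptyset)$, such that, for all
$k\ge1$:
\begin{enumerate}[(i)]
\item every word has a proper extension $u$ with $(u,\hat u)\in\RR_k$ for some
$\hat u$; and
\item if $(v,\hat v),(uw,\hat u)\in\RR_k$, where $\delta(u,v)\le k$ and $w$ has
positive length, and if $x\in O_{\hat u}$, $y\in O_{\hat v}$ and
$\Delta(x,y)\le k$, then $y\in O_{vw'}$ for some $w'$ with
$\delta(w,w')\le\omega(k)$.
\end{enumerate}
\end{hyp}

\begin{theorem}\label{t:slow}
Under Hypotheses~\ref{h:trunc}--\ref{h:lift}, exactly one of the alternatives
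\textup{(}a\textup{)} and \textup{(}b\textup{)} of
Theorem~\ref{t:main}-\textup{(}ii\textup{)} holds.
\end{theorem}

\begin{proof}
Suppose that (a) fails. Let $\theta$ be an $F$-invariant, and let $\tau$ be the
strategy of Proposition~\ref{p:game}.

\emph{Positions.} A \emph{position of rank $0$} is any pair of words of equal
length. A \emph{position of rank $r\ge1$} is a finite run of $\tau$, ending with
the move of~I in round $r$, followed by a pair of segments, possibly of length
zero, at distance $\le r$. A position is denoted by the pair of words that it
produces. There are countably many positions, and they have three properties:
\begin{itemize}
\item the rank is kept on appending a pair at distance $\le r$, or any pair if
$r=0$;
\item the rank can be raised at will by appending a suitable common segment;
\item if successive positions have ranks tending to infinity, their limit lies
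in $F'$.
\end{itemize}

For a position $(u,z)$ and $k,l\ge1$, consider the words $\hat u$ such that, for
some $w$ of positive length,
\begin{equation}\label{e:advance}
 (uw,\hat u)\in\RR_k,\quad\text{and $(uw,zw)$ continues $(u,z)$ to rank $\ge l$}.
\end{equation}
They are dense above $u$. By \eqref{e:dense}, there is a residual set $C$ that
misses the boundaries of all the $O_u$ and has this property: for all $(u,z)$,
$k$ and $l$, every $x\in C\cap O_u$ lies in $O_{\hat u}$ for some $\hat u$ as in
\eqref{e:advance}.

\emph{States.} Fix a compact $Q\subseteq C$; every $Q\cap O_u$ is then compact.
Fix $k_0\ge1$, and put $k_{i+1}=\omega(k_i)$. A \emph{state of stage $i$}
consists of positions $(u,z)$ and $(v,z)$ and a word $\hat v$ such that
$\delta(u,v)\le k_i$, $(v,\hat v)\in\RR_{k_i}$, and the rank of $(v,z)$ is $0$ or
at least $k_{i+1}$. A pair $(x,y)\in Q^2$ \emph{realizes} the state if
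$x\in O_u$ and $y\in O_{\hat v}$.

We construct finite sets of states, one for each stage, and radii
$R_0<R_1<\cdots$. At stage~$0$ there is a single state, in which all words are
empty; every pair realizes it. Consider a state of stage $i$. Cover $Q\cap O_u$
by finitely many sets $O_{\hat u}$, where $\hat u$ and some $w$ satisfy
\eqref{e:advance} with $k=k_{i+1}$ and $l=k_{i+2}$. For each of them, the set
\[
 \{\,(x,y)\in Q^2\mid x\in O_{\hat u},\ y\in O_{\hat v},\ \Delta(x,y)\le k_i\,\}
\]
is compact. By Hypothesis~\ref{h:lift}-(ii), its second projection is covered by
finitely many sets $O_{vw'}$ with $\delta(w,w')\le k_{i+1}$. The same sets cover
the projection when $\Delta$ is replaced by $\Delta_{R_i}$, provided that $R_i$
is large enough. Otherwise a limit of counterexamples would be a counterexample
for $\Delta$, by Hypothesis~\ref{h:trunc}-(i). One $R_i$ serves for the finitely
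many choices made at stage $i$.

For each choice of $\hat u$ and $w'$, the positions $(vw',zw)$ and $(uw,zw)$, in
this order, form a state of stage $i+1$ together with $\hat u$. By construction,
if $(x,y)$ realizes the given state and $\Delta_{R_i}(x,y)\le k_i$, then $(y,x)$
realizes one of these successors.

\emph{The function $h$.} Suppose that $x,y\in Q$ and $\Delta_{R_i}(x,y)\le k_i$
for all $i$. Then there is an infinite sequence of successive states, realized
alternately by $(x,y)$ and $(y,x)$. It produces $a,b,z\in Z$ with $a\,F'z$ and
$b\,F'z$, such that $x\in O_{a|n}$ for infinitely many $n$, and $y\in O_{b|n}$
for infinitely many $n$. Hence $x\,E\,\pi a$ and $y\,E\,\pi b$, and so
$\theta(x)\,F\,\theta(y)$.

Let $h_{k_0}(R)=k_i$, where $i$ is least with $R\le R_i$, and let
$h=\min_{k_0}h_{k_0}$. Each $h_{k_0}$ is at least $k_0$ and tends to infinity,
so $h$ tends to infinity. If $\Delta_R(x,y)\le h(R)$ for all $R\ge R'$, the
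preceding paragraph applies with any $k_0\ge\Delta_{R'}(x,y)$. This proves (b)
for compact $Q$. For an increasing union of compact sets, take a function that
tends to infinity and is eventually below each of the corresponding functions.

\emph{The alternatives exclude each other.} Suppose that $\theta$ is a Borel
reduction and that $C$ is as in~(b). Take $\phi:K\to C$ from
Lemma~\ref{l:copy}, and $h$ for $Q=\phi(K)$. Choose $R_1<R_2<\cdots$ with
$h(R)\ge c(k+2)+1$ for $R\ge R_k$. We define $b\in K$ with $b_{n_k}=k$, for some
$n_1<n_2<\cdots$, and with zeros elsewhere. Let $b^k$ have only the first $k$ of
these non-zero entries. Then $\Delta(\phi0,\phi b^k)\le c(k+2)$. By
Hypothesis~\ref{h:trunc}-(ii), choosing $n_{k+1}$ large ensures that
$\Delta_{R_{k+1}}(\phi0,\phi b)<c(k+2)+1$. Thus
$\Delta_R(\phi0,\phi b)\le h(R)$ for all $R\ge R_1$, and so
$\theta(\phi0)\,F\,\theta(\phi b)$. This is impossible, because $b$ is
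unbounded.
\end{proof}

\section{The supremum metric relation}\label{s:sup}

Let $X=C(\R)$ and $E=E_\infty$. Hypothesis~\ref{h:trunc} is clear. For $n\ge1$,
let $T_nx$ be the continuous function that equals $x$ on $[-n,n]$, vanishes
outside $[-n-1,n+1]$, and is affine on the two remaining intervals. Put $T_0=0$,
$x_n=T_{n+1}x-T_nx$ and $B_n=\{\,x_n\mid x\in X\,\}$. Each $B_n$ is a separable
Banach space in the supremum norm. The map $x\mapsto(x_n)$ is a linear
homeomorphism onto $\prod_nB_n$, with inverse given by summation, and
\[
 \tfrac12\|x\|_\infty\le\sup_n\|x_n\|_\infty\le2\|x\|_\infty.
\]

Let $\Sigma_n$ be a countable dense $\Q$-subspace of $B_n$ that contains the
tent function $\beta_n$ of height $1$ supported on $[n,n+2]$. Two segments are
adjacent if their entries differ by at most $1$ in norm. So $\delta$ is the
maximum norm distance, rounded up. Put
\[
 \pi(a)=\sum_na_n,\qquad
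 O_u=\{\,x\mid\|x_i-u_i\|_\infty<1\text{ for all }i<|u|\,\}.
\]
Parts (i), (ii) and (iv) of Hypothesis~\ref{h:code} are immediate, with $c=2$.
For (iii), take a basic open box inside $V$, and extend $u$ by entries from its
remaining restricted factors. For (v), take $w_j=j\beta_m$ and $f(x)=x(m+1)$.
Hypothesis~\ref{h:lift} holds with $\RR_k$ the set of all pairs $(u,u)$ and
$\omega(k)=2k+2$: choose each $w'_i$ at distance $<1$ from $y_i$.

Proposition~\ref{p:erg} and Theorem~\ref{t:slow} now give Theorem~\ref{t:main}
for $E_\infty$.

\begin{rem}\label{r:uniform}
Alternative (b) becomes false if $Q$ is replaced by $C$. Let $F$ be the orbit
relation of $c_0$ on $\R^\N$. Put
$\theta(x)_n=\log(1+\max_{|t|\le n}|x(t)|)$ if $x$ is unbounded, and
$\theta(x)=0$ otherwise. This is an $F$-invariant of $E_\infty$. Given $h$,
choose a continuous, non-decreasing and unbounded $h_0\ge0$ that is eventually
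below $h$. The pairs $(x,y)$ with $|x(t)-y(t)|\le h_0(|t|)$ for all $t$ form a
Polish space, and both projections to $X$ are open. A generic such pair
therefore lies in $C^2$. It also satisfies $\theta(y)_n-\theta(x)_n>1$ for
infinitely many $n$, since one can keep both functions bounded until $h_0$ is
large and then raise $y$.
\end{rem}

\section{Coding the Gromov space}\label{s:Gromov}

Let $X=\MM_*$, and let $g$ be either of the two functions of
Section~\ref{s:intro}. Recall that $[M',x']$ is near $[M,x]$ when some relation
containing the base pair has small additive distortion and covers large balls
about both base points. Distortions add under composition of relations. Additive
distortion $\le j$, for $j\in\N$, implies $g$-distortion $\le j$. A relation with
both projections surjective is a \emph{correspondence}.

\begin{lemma}\label{l:limit}
$\Delta$ is the least $g$-distortion of a correspondence containing the base
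pair, and Hypothesis~\ref{h:trunc} holds.
\end{lemma}

\begin{proof}
In the situation of Hypothesis~\ref{h:trunc}-(i), let the limits be $M$ and $N$,
and let the lower limit be $r<\infty$. Composing with the approximating
relations gives, along a subsequence, relations $\CC_i\subseteq M\times N$ that
cover larger and larger balls and have $g$-distortion at most $r+o(1)$. A
subsequence of their closures has a Kuratowski limit $\CC$, of $g$-distortion
$\le r$. Points in a bounded set have partners in a bounded set, so properness
makes $\CC$ a correspondence. This proves (i) and, with constant sequences, the
first assertion. Part (ii) follows by composing a correspondence with
approximating relations.
\end{proof}

So $\{\Delta<\infty\}$ is $E_{GH}$ or $E_{QI}$, according to $g$.

Let $(\U,d)$ be the Urysohn space, and let $\U_\Q$ be the rational Urysohn
space, a countable dense subspace of $\U$. Every isometric embedding into $\U$
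of a finite subset of a separable metric space extends to the whole space. The
same holds for $\U_\Q$ and finite rational metric spaces. Fix $o\in\U_\Q$, and
write $|p|=d(o,p)$ and $\langle p\rangle=1+|p|$. If a relation between subsets
of $\U$ contains $(o,o)$ and has $g$-distortion $\le j$, then related points
satisfy
\begin{equation}\label{e:ratio}
 \langle p\rangle\le2^j\langle q\rangle .
\end{equation}

Let $\Sigma_n$ consist of the finite subsets of
$\{\,p\in\U_\Q\mid n\le|p|<n+1\,\}$, which must contain $o$ when $n=0$. A
segment is identified with the union of its entries. A segment over $[m,n)$ is
\emph{interior} if all of its norms lie in $[2m,n/2]$. Put
$\pi(a)=[\bigcup_na_n,o]$. This map is continuous, and its image is dense
because it contains all finite rational spaces.

For a word $u$ of length $n\ge1$, a \emph{placement} of $(M,x)$ for $u$ is an
isometric embedding $e:M\to\U$ such that:
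\begin{itemize}
\item $|e(x)|<1$;
\item every point of $u$ is at distance $<1$ from $e(M)$; and
\item every point of $e(M)$ with norm $\le n$ is at distance $<1$ from $u$.
\end{itemize}
Let $O_u$ be the set of spaces that have a placement for $u$. It contains
$[u,o]$, and it is open. Indeed, by properness the conditions persist with
$1-\epsilon$ and $n+\epsilon$ in place of $1$ and $n$. A space near $M$ can then
be glued to $e(M)\cup u$ along $M$, by an admissible metric, and the result
embedded in $\U$ fixing $u$.

Hypothesis~\ref{h:code}-(ii) holds with $c=3$. A placement for $a|n$ gives
$\Delta_{n-1}([M,x],\pi a)\le2$, by relating the points at distance $<1$.

For Hypothesis~\ref{h:code}-(iii), choose a finite space $M$ in $V$, and
identify it with a placement for $u$. (If $u=\emptyset$, put its base point at
$o$.) For large $n'$, adding finitely many points of norm $\ge n'$ keeps $M$ in
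$V$. Extend $u$ to a word $u'$ of length $n'$ by adding close approximations of
the points of $M$ with norm $>|u|$. For every $u''\supseteq u'$, the space
$M\cup(u''\setminus u')$ then lies in $V\cap O_{u''}$.

For Hypothesis~\ref{h:code}-(v), take an integer $r>k+g(2m)$, and an integer $n$
with $g(n/2)>r+k$. Choose $p_0,\dots,p_k\in\U_\Q$ with $g(|p_j|)=r+j$ and
$d(p_i,p_j)=\bigl||p_i|-|p_j|\bigr|$. Let $w_j$ be the segment $\{p_j\}$ over
$[m,n)$, with $o$ added if $m=0$, and let
\[
 f([M,x])=\min\Bigl\{k,\ \inf_{p\in M}|g(d_M(x,p))-r|\Bigr\}.
\]
This function has the required properties. The $w_j$ form a path for both of the
adjacency relations defined in the next two sections.

Both relations will also satisfy the following, which is immediate from their
definitions:
\begin{equation}\label{e:radius}
 \delta(u,v)\le k\ \Longrightarrow\
 \max_{p\in u}\langle p\rangle\le2^k\max_{q\in v}\langle q\rangle .
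\end{equation}

Put $\Lambda=2^{2k+6}$. Let $\RR_k$ consist of $(\emptyset,\emptyset)$ and the
pairs $(u,\hat u)$, with $n=|u|\ge1$, such that:
\begin{itemize}
\item $\langle p\rangle\le n/\Lambda$ for all $p\in u$;
\item $\hat u$ extends $u$ by empty sets to a length $\ge\Lambda n$; and
\item $u$ is \emph{rigid}: a self-correspondence of $u$ that contains $(o,o)$
and has additive distortion $r\le\Lambda$ relates only points at distance
$\le r$.
\end{itemize}

To verify Hypothesis~\ref{h:lift}-(i), start with a word $u_0$ of positive
length. For each $p\in u_0$, add a point $p^*$ with $d(p^*,q)=r_p+d(p,q)$ for all
$q\in u_0$. Choose the rational numbers $r_p$ so that the norms $|p^*|$ exceed
$|u_0|+\Lambda$ and differ pairwise by more than $\Lambda$. A
self-correspondence as above relates $p^*$ only to itself. So, if it relates
$p\in u_0$ to $q$, then $q\in u_0$ and $d(p,q)=d(p^*,q)-d(p^*,p)\le r$. It
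remains to append empty sets.

The next lemma is the part of Hypothesis~\ref{h:lift}-(ii) common to both
relations. With the data of that hypothesis, let $m=|v|$ and $n=|uw|$. Represent
$y$ by a subspace $N\subseteq\U$ placed for $\hat v$, or with base point $o$ if
$m=0$. Let $P_0$ and $P_1$ be the sets of points of $N$ with norm in $[0,m)$ and
in $[m,n]$, respectively.

\begin{lemma}\label{l:split}
There is a correspondence $\CC_1$ between $P_1$ and $w$ and, if $m>0$, a
correspondence $\CC_0$ between $P_0\cup\{o\}$ and $u$, whose union contains
$(o,o)$ and has $g$-distortion $\le k+3$. The segment $w$ is interior. There is
an interior segment $w'$ over $[m,n)$ at Hausdorff distance $<1/2$ from $P_1$
\textup{(}empty if $P_1$ is\textup{)}, and $y\in O_{vw'}$.
\end{lemma}

\begin{proof}
Represent $x$ by a subspace $M\subseteq\U$ placed for $\hat u$. Compose three
relations: the identity of $N$, together with the pair formed by $o$ and the
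base point of $N$; a correspondence between $N$ and $M$ of $g$-distortion
$\le k$ containing the base pair; and the relation $d<1$ between $M$ and $uw$.
The composite $\CC$ contains $(o,o)$, has $g$-distortion at most $j=k+3$, and
projects onto $uw$.

A point of $N$ with norm $\le n$ has a partner in $M$ with norm at most
$2^{k+1}(n+1)\le\Lambda n$, and so it lies in the domain of $\CC$. By
\eqref{e:ratio}, every point of that domain satisfies
$\langle q\rangle\le2^jn/\Lambda\le n/8$. The domain is therefore
$P_0\cup P_1\cup\{o\}$. If $m=0$, take $\CC_1=\CC$.

Let $m>0$. By the definition of a placement, every $q\in P_0$ is within $1$ of
$v$, so that $\langle q\rangle\le2m/\Lambda$, and every $q\in P_1$ has
$|q|>\Lambda m$. By \eqref{e:radius}, $\langle p\rangle\le2^km/\Lambda$ on $u$.
Since $2^{j+k}<\Lambda$, \eqref{e:ratio} shows that $\CC$ relates $u$ only to
$P_0\cup\{o\}$, and $P_0\cup\{o\}$ only to $u$. So $\CC$ splits as stated. It
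also shows that $\langle p\rangle\ge2^{-j}\Lambda m$ on $w$.

In both cases, these bounds make $w$ interior. They also make every
$\frac12$-approximation of $P_1$ interior. Take for $w'$ a finite such
approximation in $\U_\Q$, containing $o$ if $m=0$. The inclusion of $N$ is then
a placement for $vw'$.
\end{proof}

\section{The GH metric relation}\label{s:GH}

Let $g(t)=t$. Two segments are adjacent if both are empty, or if their Hausdorff
distance is at most $1$. Hypothesis~\ref{h:code}-(i) is clear.

Two non-empty segments $w,w'$ at Hausdorff distance $\le k$ have
$\delta(w,w')\le k$. To see this, consider each $(p,q)\in w\times w'$ with
$d(p,q)\le k$, and choose $p=p_0,\dots,p_k=q$ in $\U_\Q$ with
\[
 d(p_i,p_j)=\tfrac{|i-j|}k\,d(p,q),\qquad
 |p_i|=\bigl(1-\tfrac ik\bigr)|p|+\tfrac ik|q|.
\]
The sets formed by all the $p_i$, for $i\in[k]$, are a path of segments.
Hypothesis~\ref{h:code}-(iv) follows, since every segment has a non-empty
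extension.

\begin{lemma}
Hypothesis~\ref{h:lift}-\textup{(}ii\textup{)} holds with $\omega(k)=5k+10$.
\end{lemma}

\begin{proof}
Use the notation of Lemma~\ref{l:split}. Let $A=v$ if $m>0$, and $A=\{o\}$ if
$m=0$. We claim that $\mathrm{id}_A\cup\CC_1$ has distortion at most $b=5k+9$.
This is clear if $m=0$.

If $m>0$, compose the relation $d<1$ from $v$ to $P_0\cup\{o\}$, the
correspondence $\CC_0$, and the relation $d\le k$ from $u$ to $v$. The result is
a self-correspondence of $v$ that contains $(o,o)$ and has distortion at most
$3k+5\le\Lambda$. By rigidity, every $a\in v$ has a pair $(q,p)\in\CC_0$ with
$d(a,q)<1$ and $d(a,p)\le4k+5$. Hence, for $(q_1,p_1)\in\CC_1$,
\[
 |d(a,q_1)-d(a,p_1)|\le1+(k+3)+(4k+5)=b,
\]
which proves the claim.

Take disjoint copies of $A\cup N$ and $A\cup w$, and identify them along $A$.
Join the two points of each pair in $\CC_1$ by a link of length $b$. By the
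claim, an excursion from one copy into the other never shortens a distance. So
both copies embed isometrically for the shortest chain pseudo-metric. Embed the
resulting metric space in $\U$, fixing the finite set $A\cup w$.

The new copy of $N$ has the same distances to $A$ as the old one, so it is again
placed for $\hat v$, with the same norms. Its part $P_1$ is within Hausdorff
distance $b$ of $w$. Applying the last assertion of Lemma~\ref{l:split} to this
copy gives $w'$ with $y\in O_{vw'}$ and $\delta(w,w')\le b+1$.
\end{proof}

Proposition~\ref{p:erg} and Theorem~\ref{t:slow} now give Theorem~\ref{t:main}
for $E_{GH}$.

\section{The QI metric relation}\label{s:QI}

Let $g(t)=\log_2(1+t)$. Call two interior segments \emph{$k$-similar} if there is
a correspondence between them whose union with $(o,o)$ has $g$-distortion
$\le k$. Two segments are adjacent if they are concatenations of pairs, each of
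which is either equal or $1$-similar.

For Hypothesis~\ref{h:code}-(i), cut two adjacent sequences into such pairs.
Take the union of $(o,o)$ and all the correspondences, using the identity for
equal pairs. Distances inside one interval are distorted by at most $1$.
Distances between two intervals that both carry equal pairs are unchanged. In
the remaining case, let $p$ lie in the earlier interval and $q$ in the later
one. One of the two segments is interior, so $|p|\le|q|/2$, and therefore
$|g(d(p,q))-g(|q|)|\le1$. The same holds for the partners of $p$ and $q$. So the
$g$-distortion is at most $3$. Finite modifications clearly preserve the class.

\begin{lemma}\label{l:similar}
If $w$ and $w'$ are $k$-similar, then $\delta(w,w')\le2k+2$.
\end{lemma}

\begin{proof}
Let $\CC$ be the correspondence, including $(o,o)$ if the segments start at $0$.
Pull back $d$ by the two projections, obtaining pseudo-metrics $\alpha$ and
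$\beta$ on $\CC\cup\{(o,o)\}$. Consider the sequence
\[
 \alpha,\ \max\{\alpha,2^{-k}\beta\},\ \max\{\alpha,2^{1-k}\beta\},\ \dots,\
 \max\{\alpha,\beta\},\ \dots,\ \max\{2^{-k}\alpha,\beta\},\ \beta .
\]
Since $2^{-k}\beta\le1+\alpha$ and $2^{-k}\alpha\le1+\beta$, consecutive terms
differ by at most $1$ after applying $g$. Every term is rational and lies
between $\min\{\alpha,\beta\}$ and $\max\{\alpha,\beta\}$. Embed the metric
quotient of each term in $\U_\Q$, sending $(o,o)$ to $o$. The images of $\CC$
are interior segments, and they form a path from $w$ to $w'$.
\end{proof}

For Hypothesis~\ref{h:code}-(iv), let $t$ be the segment over $[m,2m)$ with no
points. Any two extensions of $t$ have non-empty interior extensions of equal
length, and these are $k$-similar for some $k$.

In Lemma~\ref{l:split}, the segments $w$ and $w'$ are $(k+4)$-similar. So
Hypothesis~\ref{h:lift}-(ii) holds with $\omega(k)=2k+10$.
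Proposition~\ref{p:erg} and Theorem~\ref{t:slow} now give Theorem~\ref{t:main}
for $E_{QI}$.

\section{The Lipschitz metric relation}\label{s:Lip}

Since $E_{\Lip}\subseteq E_{QI}$, generic $F$-ergodicity of $E_{\Lip}$ implies
that of $E_{QI}$. By Lemma~\ref{l:grids} and Proposition~\ref{p:erg}, it only
remains to show that $E_{\Lip}$ has grids. Small scales now matter, so the
construction is done directly.

For pseudo-metrics $\rho,\rho'$ on a finite set, let $\ell(\rho,\rho')$ be the
least $r\ge0$ with $e^{-r}\rho\le\rho'\le e^r\rho$. A metric on a finite pointed
set is identified with the point of $\MM_*$ that it defines. A
\emph{configuration} over a finite metric space $S$ is a family
$(\rho_s)_{s\in S}$ of metrics on one finite pointed set $A$ such that
$\ell(\rho_s,\rho_t)<d_S(s,t)$ for $s\ne t$. Products $S\times[k]$ carry the
maximum metric.

For a metric $\rho$ on $A$, let $\NN_\eta(\rho)$ be the set of spaces that split
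into two parts:
\begin{itemize}
\item a \emph{near} part, with a pointed surjection $\varpi$ onto $A$ that
changes distances by at most $\eta$; and
\item a \emph{far} part, at distance $\ge1/\eta$ from the base point.
\end{itemize}
These sets form a base of neighborhoods of $\rho$.

\begin{lemma}\label{l:Lip}
Let $(\rho_s)$ be a configuration over $S$, with neighborhoods $O_s\ni\rho_s$.
Let $s_0,t_0\in S$, and let $D\subseteq\MM_*^2$ be dense and open. Then there is
a configuration $(\rho_{s,j})$ over some $S\times[k]$ with $\rho_{s,j}\in O_s$
and $(\rho_{s_0,0},\rho_{t_0,k})\in D$.
\end{lemma}

\begin{proof}
Fix $\eta$ with $\NN_\eta(\rho_s)\subseteq O_s$ for all $s$, and let $\epsilon>0$
be small. Choose finite spaces $(B,\alpha)\in\NN_\epsilon(\rho_{s_0})$ and
$(B',\beta)\in\NN_\epsilon(\rho_{t_0})$, with non-empty far parts, such that
$(\alpha,\beta)\in D$.

Put $\alpha_{s_0}=\alpha$. For $s\ne s_0$, give the edge $pq$ the length
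$\rho_s(\varpi p,\varpi q)+\min\{\alpha(p,q),\epsilon\}$ if $p$ and $q$ are both
near, and the length $\alpha(p,q)$ otherwise. Let $\alpha_s$ be the shortest
path metric on $B$. For small $\epsilon$, the edges between the two parts are
longer than all near edges, so near edges are shortest paths. The length of an
edge is independent of $s$ unless it is a near edge with $\varpi p\ne\varpi q$,
in which case it is within $\epsilon$ of $\rho_s(\varpi p,\varpi q)$.

Hence, if $\epsilon$ is small in terms of $\eta$ and $(\rho_s)$, then
$(\alpha_s)$ is a configuration, and $\alpha_s\in\NN_\eta(\rho_s)$ with the same
splitting and the same $\varpi$. Construct $(\beta_s)$ on $B'$ likewise, with
$\beta_{t_0}=\beta$.

Let $T\subseteq B\times B'$ be the union of the fiber product of the near parts
over $A$ and the product of the far parts. Pull back all the $\alpha_s$ and
$\beta_s$ to $T$. For $r,r'>0$, define metrics on $T$ by
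\begin{equation}\label{e:path}
 \rho_s^{r,r'}=\max\bigl\{\min\{\alpha_s,r\},\ \min\{\beta_s,r'\}\bigr\}.
\end{equation}
There is $\lambda<1$ such that
$\ell(\rho_s^{r,r'},\rho_t^{r,r'})\le\lambda\,d_S(s,t)$ for all $r,r',s,t$.

Let $r_1$ exceed all the distances, and move $(r,r')$ linearly from $(r_1,r_0)$
to $(r_1,r_1)$ and then to $(r_0,r_1)$. Along this path, $\rho_s^{r,r'}$ lies
between $\min\{\alpha_s,\beta_s\}$ and $\max\{\alpha_s,\beta_s\}$, so it belongs
to $\NN_\eta(\rho_s)$. As $r_0\to0$, the initial metric for $s_0$ tends to
$\alpha$ in $\MM_*$, and the final metric for $t_0$ tends to $\beta$. So they
form a pair in $D$ for small $r_0$. The path is continuous for $\ell$, and
dividing it into steps of size $<1-\lambda$ gives the required configuration.
\end{proof}

\begin{prop}
$E_{\Lip}$ has grids.
\end{prop}

\begin{proof}
Apply \eqref{e:path} on the product of a finite space in $O$ and a finite space
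in $O'$. This gives two metrics on one set, one in $O$ and one in $O'$. They form
a configuration over $[1]$, once its two points are put far enough apart. Put
$k_0=1$, $O_0=O$ and $O_1=O'$.

Suppose that a configuration over $S=\prod_{i<n}[k_i]$ and open neighborhoods
$O_s$ are given. For one $s_0$ at a time, apply Lemma~\ref{l:Lip} with
$D=D_n\times\MM_*$, keep only the layer $j=0$, and shrink the neighborhoods. In
this way we arrange that each $O_s$ lies in $D_n$, has diameter $<2^{-n}$ for a
fixed complete metric, and has closure inside the previous one.

Now apply Lemma~\ref{l:Lip} with $D=\MM_*^2\setminus N_n$ and some pair
$(s_0,t_0)$. It gives a configuration over $S\times[k_n]$. Choose open
neighborhoods $O_{sj}\subseteq O_s$ of its members with
$O_{s_00}\times O_{t_0k_n}\subseteq D$. The pairs $(s_0,t_0)$ are selected so
that every pair of finite sequences of equal length is extended by a selected
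pair at infinitely many stages.

Let $\phi(a)$ be the point of $\bigcap_nO_{a|n}$. Then $\phi$ is continuous, it
takes values in $C$, its image meets $O$ and $O'$, and every
$(\phi\times\phi)^{-1}(N_n)$ is nowhere dense. If $a\,L_\kk\,b$, then
$\ell(\rho_{a|n},\rho_{b|n})$ is bounded. The limit argument of
Lemma~\ref{l:limit}, applied to the identity maps, gives a pointed bi-Lipschitz
bijection between $\phi(a)$ and $\phi(b)$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\end{document}
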